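\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Proof}{\noindent{\sc Proof}. }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Item}[1]{\smallskip\noindent$#1$\;}
\newcommand{\Step}[1]{\medskip\noindent{\em #1}\;}
\newcommand{\Alt}{\mid\!\!\mid}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\w}[1]{\mathit{#1}}
\newcommand{\po}{\s{po}}
\newcommand{\rf}{\s{rf}}
\newcommand{\sw}{\s{sw}}
\newcommand{\hb}{\s{hb}}
\newcommand{\src}{\w{src}}
\newcommand{\val}{\w{val}}
\newcommand{\ld}[2]{#1\,?\,#2}
\newcommand{\upd}[3]{#1\,{:}\,#2{\to}#3}
\newcommand{\refines}{\sqsubseteq}
\newcommand{\nxt}{\rightsquigarrow}

\begin{document}

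\title{A decidability frontier for peephole optimisations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A peephole optimisation replaces one block of sequential, loop-free code
by another, and it is valid if it adds no behaviour in any concurrent
context. Under sequential consistency, validity is decidable. For
release/acquire memory, earlier work has produced a fully abstract
semantics that is infinite and a finite check that is incomplete.
We show that there is no complete check. Validity is $\Pi^0_1$-complete
under release/acquire, under strong release/acquire, and in the presence
of the relaxed accesses and fences of C/C++20. This holds for
deterministic blocks of loads, stores and compare-and-swap instructions,
with no procedures, loops or internal parallelism. One step of the proof parallels
Amadio's remark that receiving a persistent signal is no more observable
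than receiving an asynchronous message.
\end{abstract}

\section{Introduction}
Whether one piece of shared-memory code may replace another depends on
two things: what the {\em code} is allowed to contain, and what the
{\em memory} guarantees. Concerning the code, the simplest case is a
{\em block}: a finite, sequential piece of code that loads, stores and
compares values. Blocks are what a peephole optimiser rewrites. If one
adds procedures that the context can call concurrently, then contextual
equivalence is undecidable even with interleaving semantics \cite{GMO06}.
A block, by contrast, performs a bounded number of accesses and stops.

Concerning the memory, the classical choice is {\em sequential
consistency} (SC), where accesses are interleaved. Its fully abstract
trace semantics is due to Brookes \cite{Brookes96} (see \cite{SML24} for
single-location primitives and \cite{JPR12} for an adaptation to TSO),
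and comparing two blocks amounts to comparing two finite automata.
Languages such as C and C++ guarantee less. Their core is the
{\em release/acquire} model (RA), where a write is a message that stays
in memory and different threads may learn of it at different times. We
also consider its strengthening SRA \cite{LGV16}, a form of causal
consistency, and its extension RC20 \cite{ML21} with relaxed accesses and
fences.

In such models, plausible optimisations have turned out to be wrong
\cite{VBCMZ15}, and one would like an algorithm that tells the valid
ones from the others. The closest work is that of Dodds, Batty and
Gotsman \cite{DBG18}, who identify this decision problem as the central
one. For a release/acquire language, they give a fully abstract
denotation of blocks, which ranges over infinitely many contexts, and a
finite denotation, which can be checked automatically but rejects some
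valid transformations. Dvir, Kammar and Lahav \cite{DKL25} give an
adequate Brookes-style semantics for RA and use it to validate many
transformations. As far as we know, it has remained open whether a method
can be both effective and complete.

In the present work, we prove that it cannot, for the read-modify-write
primitive of C/C++, {\em compare-and-swap}. (The language of \cite{DBG18}
has load-link/store-conditional instead, which we do not treat.) In each
of RA, SRA and RC20, refinement and equivalence of blocks are
$\Pi^0_1$-complete. Since the same problems are decidable under SC, the
cause lies in the memory model and not in the language.

One step of the proof has a parallel in Amadio's synchronous $\pi$-calculus
\cite{Amadio07}. There an emitted value persists, and its reception is
treated like an input of the asynchronous $\pi$-calculus \cite{ACS98}:
the observer cannot see it. A similar principle holds for the messages of a
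weak memory. A block can read messages, and even take one and put it
back, without the context noticing. It can therefore {\em inspect} its
context. We show that four invisible accesses suffice to find an error in
any alleged halting computation that the context displays.

Guessing an error in a computation is the usual way of proving
universality problems hard \cite{MS72}. The use of RA histories as
queues, with read-modify-writes to prevent skipping, is due to Abdulla et
al.\ \cite{AAAK19}. They prove that reachability is undecidable for
programs with loops, and Conrado and Pavlogiannis \cite{CP26} have
recently removed the read-modify-writes from that result. In those
reductions one writes all the threads. Here the blocks have no loops, and
the threads that do the work belong to an arbitrary context, which has no
reason to follow a protocol. Note also that under SRA reachability is
decidable for finite-state threads \cite{LB22}.

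In what follows, some acquaintance with axiomatic memory models is
helpful, but all definitions are given, and the only external result we
use is the $\Sigma^0_1$-completeness of the halting problem.

\section{The language and its memory models}
Locations are denoted by $x,y,z,\ldots$ and values are natural numbers.
Commands are given by
\[
P ::= \s{skip} \Alt z:=v \Alt \ld{z}{S} \Alt \upd{z}{v}{v'} \Alt
P;P \Alt P\parallel P \Alt P+P \Alt P^{*}
\]
where $S$ is a finite or cofinite set of values. The {\em store} $z:=v$
writes $v$. The {\em load} $\ld{z}{S}$ reads a value, which must belong
to $S$. We write $\ld{z}{v}$ when $S=\{v\}$, and $\neg S$ for the
complement of $S$. The {\em update} $\upd{z}{v}{v'}$ atomically reads $v$
and writes $v'$. The other constructs are sequence, parallel composition,
choice and iteration. A command is {\em loop-free} if it has no
iteration, and {\em straight-line} if it is a sequence of stores, loads
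and updates. {\em Blocks} are the commands of the form
\[
A ::= \s{skip} \Alt z:=v;A \Alt (\ld{z}{S};A)+(\ld{z}{\neg S};A) \Alt
(\upd{z}{v}{v'};A)+(\ld{z}{\neg v};A)~.
\]
The last two clauses are conditionals on the outcome of a load and of a
compare-and-swap. Thus a block is deterministic and never waits.

By default, stores are {\em release}, loads are {\em acquire}, and
updates are both. In RA and SRA there is nothing else. In RC20 an access
may lack these attributes (it is {\em relaxed} if it has neither), and
there are {\em fences}, which are release, acquire, or both.

\subsection{Executions}
A {\em graph} is a finite set of labelled events with a strict partial
order $\po$. An instruction denotes the one-event graphs that carry its
label, one for each admissible value read, and $\s{skip}$ denotes the
empty graph. Sequence and parallel composition are the series and
parallel composition of graphs, choice is union, and iteration is finite
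repetition. For a whole program we add one {\em initial} store of $0$ for
each location, $\po$-before all the other events.

Loads and updates are {\em reads}. Stores and updates are {\em writes},
and $\val(w)$ is the value written by $w$. Suppose we are given:
\begin{itemize}
\item for each read $e$, a write $\src(e)$ on the same location that
writes the value read. We put $\src(e)\;\rf\;e$;
\item for each location, a strict total order $<$ on its writes, the
{\em modification order}.
\end{itemize}
We write $\prec$ for $(\po\cup\rf)^{+}$. For an access $e$, we let
$\hat e=\src(e)$ if $e$ is a load, and $\hat e=e$ otherwise.

An event $e$ {\em acquires through} a read $b$ if either $e=b$ is
acquire, or $e$ is an acquire fence and $b\;\po\;e$. An event $h$ is a
{\em head} of a write $w$ if, for some write $w'$ with $w'\;\rf^{*}\;w$,
either $h=w'$ is release, or $h$ is a release fence and $h\;\po\;w'$. We
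put $h\;\sw\;e$ if $e$ acquires through some $b$ and $h$ is a head of
$\src(b)$. {\em Happens-before} is $\hb=(\po\cup\sw)^{+}$. It is
contained in $\prec$, and in RA and SRA it equals $\prec$.

\begin{definition}[execution]
In RA and RC20, these data form an execution if:

\Item{(A1)} $\prec$ is irreflexive.

\Item{(A2)} If $e,e'$ access the same location and $e\;\hb\;e'$, then
$\hat e\le\hat e'$.

\Item{(A3)} Every update is the immediate $<$-successor of its source.

\smallskip\noindent
In SRA we require in addition:

\Item{(A4)} $\po\cup\rf\cup{<}$ is acyclic.

\smallskip\noindent
A program {\em terminates} if one of its graphs carries an execution.
\end{definition}

These are the models of \cite{LGV16,ML21}, with the coherence axioms
gathered in $(A2)$. Deleting loads from an execution, or deleting all the
accesses to a location, can only shrink the relations involved, and so
leaves an execution. Under SC, a program terminates if one of its graphs
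has a linear extension in which every read obtains the last value written
on its location.

\subsection{An informal experiment}
Suppose that one thread drives $x$ through a sequence of updates
$x_1,x_2,\ldots$, that another does the same with $y$, and that each
reads the location of the other. A third party can slip the pair
$\upd{y}{b}{0};\ \upd{y}{0}{b}$ between $y_j$ and $y_{j+1}$. If it loads
$x$ between its two updates, then, without changing what the threads
know, it can obtain any write from the last one known to $y_j$ to the
last one known to $y_{j+1}$. As $j$ grows, these windows trace out an
interleaving of the two histories. The symmetric experiment traces out
another one. Under SC the two interleavings coincide. Under RA they can
drift apart by any distance, and this distance will be the length of the
tape of a Turing machine.

\subsection{Comparison with the synchronous $\pi$-calculus}
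A location resembles a signal of \cite{Amadio07} within one instant:
values accumulate on it, and a reader picks one without consuming it. Three
features of that theory have counterparts here.

\Step{Invisible inputs.} In the bisimulation of \cite{Amadio07}, an input
may be matched by internal moves, provided the message is left in place.
The pair of updates above is the counterpart of the forwarder
$a(v).\overline{a}v$, which is asynchronously equivalent to inaction
\cite{ACS98}. Proposition \ref{invisible} parallels these facts.

\Step{Conditional observation.} In \cite{Amadio07}, an output counts only
if the program can reach the end of the instant. Here a run counts only
if it can be completed, so an inspection that finds nothing leaves no
trace.

\Step{Discriminating contexts.} In \cite{Amadio07}, the context monitors
its own progress so that it cannot be matched out of step. The context of
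section \ref{contexts} does this by reading back every value.

\section{Contextual refinement and its complexity}
A {\em context} $C$ is a command with one hole $[~]$.

\begin{definition}[refinement]
We write $P\refines Q$ if, for every context $C$, the termination of
$C[P]$ implies that of $C[Q]$. We write $P\simeq Q$ if $P\refines Q$ and
$Q\refines P$.
\end{definition}

Thus $P\refines Q$ says that a compiler may replace $Q$ by $P$. We first
record the situation under SC. The argument is a routine one in the style
of \cite{Brookes96,SML24}, and we include it for the sake of the
contrast.

\begin{proposition}\label{sc}
Under SC, refinement of loop-free commands is decidable.
\end{proposition}
\Proof Given $P$ and $Q$, call {\em constants} the value $0$ and the
values they mention, and fix one further value $*$. A {\em test} is a
word of event labels, over the locations of $P,Q$ and these values,
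containing one marker $\w{in}$ and, later, one marker $\w{out}$. A
command {\em passes} it if one of its graphs can be linearised and
shuffled in between the markers so that every read obtains the last value
written. The tests passed by $P$ are recognised by a finite automaton
that remembers the memory contents and the progress of $P$. So it is
enough to show that $P\refines Q$ iff $Q$ passes all tests that $P$ does.

Given a test, let the thread $T$ perform its events in order, with $z:=1$
and $\ld{z}{2}$ for the markers, where $z$ is fresh. Then
$(\ld{z}{1};[~];z:=2)\parallel T$ terminates on exactly the commands that
pass the test. Conversely, take a linear run of $C[P]$ and one passage
through the hole. Keep the other events on the locations of $P,Q$, mark
the passage, and replace all non-constant values by $*$. This gives a test
passed by $P$, hence by $Q$. The values can then be restored, because $Q$
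does not distinguish between non-constants, and a read of $*$ always sees
the last write of the test on that location. We treat the passages one at
a time. \qed

Our main result is that the picture changes in all three weak models. Put
\[
P_0 \;=\; y:=1;\ x:=1;\ \ld{x}{2};\ \ld{y}{2};\ \ld{x}{2}~.
\]

\begin{theorem}\label{main}
In each of RA, SRA and RC20, the following problems are
$\Pi^0_1$-complete.

\Item{(1)} Given a sum $Q$ of straight-line commands on $x$ and $y$, each
of at most six instructions, decide whether $P_0\refines Q$.

\Item{(2)} Given blocks $A,A'$ on four locations, decide whether
$A\refines A'$; or decide whether $A\simeq A'$.

\smallskip\noindent
This remains true if contexts are restricted to parallel composition with
straight-line threads.
\end{theorem}

Membership in $\Pi^0_1$ is easy. Suppose $C[P]$ terminates and $C[Q]$
does not. Unrolling $C$ along the execution of $C[P]$ gives a loop-free
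context with several holes that separates $P$ from $Q$. Changing the
holes from $P$ to $Q$ one at a time, we find a separating loop-free
context with one hole. Termination of a loop-free program is decidable,
as every value read is $0$ or occurs in the program. Hence failure of
refinement is semi-decidable. Hardness is proved in sections
\ref{sec-invisible}--\ref{contexts}.

\begin{corollary}
In each of the three models, no recursively enumerable proof system is
sound and complete for the equivalence of blocks, and no fully abstract
semantics has a semi-decidable equality on blocks. Moreover, no
computable function of two inequivalent blocks bounds the size of the
smallest loop-free context that separates them.
\end{corollary}
\Proof Any of these would make $\simeq$ decidable on blocks. \qed

\section{Understanding invisible code}\label{sec-invisible}
We reason with {\em views}, in the manner of \cite{KHLVD17}. Given an
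execution, a view maps each location to a write on it. Views are ordered
pointwise by $\le$, with join $\sqcup$. The view $[w]$ maps the location
of $w$ to $w$, and the other locations to their initial stores. For an
event $e$ and a write $w$, we define
\[
V(e)=\bigsqcup\{[\hat e'] \mid e' \mbox{ is an access and } e'\;\hb^{*}\;e\},
\qquad
R(w)=[w]\sqcup\bigsqcup\{V(h)\mid h \mbox{ is a head of } w\}~.
\]
Informally, $V(e)$ is what $e$ knows and $R(w)$ is what $w$ transmits. A
{\em labelling} is a map from events to views that is non-decreasing
along $\po$ and $\sw$, and that gives each access $e$ the entry $\hat e$
at its own location. By $(A2)$, $V$ is a labelling. Conversely, the
existence of a labelling implies $(A2)$.

\begin{proposition}[properties of views]
Let $w$ be a write on $z$.

\Item{(V1)} $R(w)(z)=w$. If $w$ is not initial and $z'\neq z$, then
$R(w)(z')\prec w$. If an update $w^{+}$ reads from $w$, then
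$R(w)\le R(w^{+})$.

\Item{(V2)} If $e$ acquires through $b$ and $w\;\rf^{*}\;b$, then
$R(w)\le V(e)$.

\Item{(V3)} In RA and SRA, $R(w)=V(w)$. Hence $R$ is non-decreasing along
$\prec$.
\end{proposition}
\Proof Let $h$ be a head of $w$, with $w'$ as in the definition.

\Item{(V1)} We have $V(h)(z)\le V(w')(z)=w'\le w$. Every entry of $V(h)$
is initial or $\preceq h$, and $h\preceq w$. Every head of $w$ is a head
of $w^{+}$.

\Item{(V2)} We have $w\le\hat b\le V(e)(z)$. If $w'\;\rf^{+}\;b$ then
$h\;\sw\;e$. Otherwise $w'=b$ and $h\;\po^{*}\;e$.

\Item{(V3)} Here $w$ is a head of itself and $\hb={\prec}$. \qed

Now fix an execution and an {\em occurrence} of $P_0$ in it. By this we
mean events $p_1,\ldots,p_5$ that form the graph of $P_0$, and such that
every other event is $\po$-before all five, $\po$-after all five, or
unrelated to all five. Put $B=V(p_2)$. Since $p_1$ and $p_2$ are
consecutive release stores,
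\[
B=R(p_2)=R(p_1)\sqcup[p_2],\qquad B(y)=p_1,\qquad B(x)=p_2~.
\]

\begin{definition}
A write $s$ is {\em safe} if $s\prec p_5$ and $R(s)\le V(p_5)$. A
straight-line command is {\em insertable} if, when some graph of it is
substituted for $p_3,p_4,p_5$, the resulting graph carries an execution.
\end{definition}

By $(V2)$, the sources of $p_3,p_4,p_5$ are safe. By $(V1)$, the source
of a safe update is safe. In RA and SRA, by $(V3)$, every write that is
$\prec$ a safe write is safe. Below, a load marked $?^{\circ}$ is relaxed
in RC20, and is an ordinary load in RA and SRA.

\begin{proposition}[invisible code]\label{invisible}
Let all locations mentioned be among $x,y$.

\Item{(1)} Let $s_1,s_2$ be safe writes on $z_1,z_2$, with
$B(z_1)\le s_1$ and $(B\sqcup R(s_1))(z_2)\le s_2$. Then
$\ld{z_1}{\val(s_1)};\ \ld{z_2}{\val(s_2)}$ is insertable, and so is its
first instruction alone.

\Item{(2)} Let $w$ be a store and $s$ a safe write, both on $z$, with
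$B(z)<w\le s$. In SRA, assume also that $p_2<w$ or $p_2\prec w$. Then
$z:=0;\ \ld{z}{\val(s)}$ is insertable.

\Item{(3)} Let $w^{+}$ be a safe update on $z$ with source $w$, such that
$B(z)\le w$, $B\le R(w^{+})$ and $p_2\prec w^{+}$. Let $s_1,s_2$ be safe
writes on $z'\neq z$, both $\prec w^{+}$, such that
\[
(B\sqcup R(w))(z')\le s_1\le s_2\le R(w^{+})(z')~.
\]
Then, with $v=\val(w)$, the following command is insertable:
\[
\upd{z}{v}{0};\ z'\,?^{\circ}\,\val(s_1);\ z'\,?^{\circ}\,\val(s_2);\
\upd{z}{0}{v}~.
\]
\end{proposition}
\Proof We delete $p_3,p_4,p_5$, and fix a linear extension of
$\po\cup\rf$ in the given execution (of $\po\cup\rf\cup{<}$ in SRA). To
obtain $(A1)$ and $(A4)$, we place the new events in this linear order.
To obtain $(A2)$, we keep the labelling $V$ on the old events and extend
it to the new ones. In each case the new labels increase from $B$ and
stay below $V(p_5)$, which takes care of $\po$.

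\Item{(1)} The new loads $r_1,r_2$ read from $s_1,s_2$ and take the place
of $p_5$ in the linear order. Put $V(r_1)=B\sqcup R(s_1)$ and
$V(r_2)=V(r_1)\sqcup R(s_2)$. By the hypotheses and $(V1)$,
$V(r_l)(z_l)=s_l$. A new $\sw$ edge goes from a head of $s_l$ to $r_l$ or
to a fence $\po$-after $r_l$, and it respects $V$ because
$R(s_l)\le V(r_l)$.

\Item{(2)} Put the new store $q$ immediately $<$-before $w$. As $w$ is
not an update, $(A3)$ is preserved. The new load $r$ reads from $s$, and
nothing reads from $q$. Put $V(q)=B\sqcup[q]$ and
$V(r)=V(q)\sqcup R(s)$. Then $V(q)(z)=q$ and $V(r)(z)=s$, and the new
$\sw$ edges are as in $(1)$. In the linear order both events take the
place of $p_5$, except that in SRA we put $q$ immediately before $w$.
This is after $p_2$ by hypothesis, and before $p_5$ since
$w\le s\prec p_5$.

\Item{(3)} Call the new events $\ell,r_1,r_2,u$. Put $\ell<u$ between $w$
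and $w^{+}$, and let $w\;\rf\;\ell\;\rf\;u\;\rf\;w^{+}$ and
$s_l\;\rf\;r_l$. Then $(A3)$ holds, and $\rf^{+}$ is unchanged on the old
events. In the linear order, put the four events immediately before
$w^{+}$. This is after $p_2,w,s_1,s_2$ and before $p_5$.

Let $J_l=[s_l]$ in RC20, and $J_l=R(s_l)$ in RA and SRA. Put
\[
V(\ell)=B\sqcup R(w)\sqcup[\ell],\quad
V(r_1)=V(\ell)\sqcup J_1,\quad
V(r_2)=V(r_1)\sqcup J_2,\quad
V(u)=V(r_2)\sqcup[u]~.
\]
We have $J_l\le R(w^{+})$, by hypothesis in RC20 and by $(V3)$ otherwise.
Hence $V(u)\le R(w^{+})\le V(p_5)$. Moreover $J_l(z)\neq w^{+}$, since
$s_l\prec w^{+}$, and so $J_l(z)\le w$. It follows that each new event has
the correct entry at its own location.

It remains to consider an edge $h\;\sw\;e$ of the new graph. Say that $e$
acquires through $b$, and that $h$ is a head of $\src(b)$ by way of $w'$.
\begin{itemize}
\item If $b$ is $\ell$ or $u$, then $h$ is a head of $w$, or $\ell$, or a
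fence $\po$-before $\ell$. So $V(h)\le V(\ell)\le V(e)$.
\item If $b=r_l$, then $V(h)\le R(s_l)$. In RA and SRA this is below
$V(r_l)$. In RC20, $e$ is a fence after the occurrence, and
$R(s_l)\le V(p_5)\le V(e)$ because $s_l$ is safe.
\item If $b$ and $w'$ are old, then the edge was already present.
\item If $b$ is old and $w'$ is $\ell$ or $u$, then $w^{+}\;\rf^{*}\;b$.
By $(V2)$, $V(h)\le V(u)\le R(w^{+})\le V(e)$. \qed
\end{itemize}

\section{Computations and a staircase technique}
We put the halting problem in a form that can be checked through the two
families of windows.

\begin{definition}
An {\em instance} consists of a finite set $\Gamma$ of positive integers
containing $1$ and $2$, a set $I\subseteq\Gamma$ with $1\in I$ and
$2\notin I$, a {\em phase} map $\varphi:\Gamma\to\mathbb{Z}_3$ with
$\varphi(1)=0$, and relations $H,D\subseteq\Gamma^{2}$. We require that:
\begin{itemize}
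\item every $H$-edge increases the phase by one;
\item no $H$-edge enters $1$, leaves $2$, or goes from
$\Gamma\setminus I$ to $I$;
\item every $H$-edge from $I$ to $\Gamma\setminus I$ ends in phase $0$.
\end{itemize}
The {\em period} of an $H$-path $1=t_0,\ldots,t_K=2$ is the least $n$ with
$t_n\notin I$. The path is a {\em solution} if $D(t_{k-n},t_k)$ whenever
$n\le k<K$.
\end{definition}

On any such path, $\varphi(t_k)=k\bmod 3$ and $n$ is a positive multiple
of $3$. Consecutive letters differ, $t_k\in I$ iff $k<n$, and the letters
$1$ and $2$ occur only at the two ends.

\begin{proposition}\label{halting}
The existence of a solution is $\Sigma^0_1$-hard.
\end{proposition}
\Proof Take a deterministic Turing machine that starts in state $q_0$ on
a blank one-way tape and never leaves it. Let $\Delta$ consist of the
tape symbols, the pairs of a state and a symbol, a separator $\#$, and a
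symbol $\top$. Define $\rho:\Delta^{3}\to\Delta$ as follows. It returns
$\top$ if an argument is $\top$ or contains the halting state. Otherwise
it keeps a middle $\#$, and updates any other middle cell as the machine
does (a head that moves onto $\#$ disappears). For $n$ a positive multiple
of $3$, consider the sequence
\[
d_0\cdots d_n=\#\,(q_0,\Box)\,\Box^{\,n-2}\,\#,\qquad
d_{k+n+1}=\rho(d_k,d_{k+1},d_{k+2})\quad(k\ge 0),
\]
which lists the successive configurations on $n-1$ cells. The machine
halts iff $\top$ occurs in it for some $n$. If $d_k=\top$ then
$d_{k+n-1}=d_{k+n}=d_{k+n+1}=\top$. So the machine halts iff $d_K=\top$
for some $n$ and some multiple $K>n$ of $3$.

The letters are the tuples
$(d,d',d'',p,\iota)\in\Delta^{3}\times\mathbb{Z}_3\times\{0,1\}$, of phase
$p$, together with the letter $2$, of phase $0$. We number them so that
$1=(\#,(q_0,\Box),\Box,0,1)$, and let $I$ be the set of tuples with
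$\iota=1$. There is an $H$-edge from $(d,d',d'',p,\iota)$ to
$(d',d'',d''',p+1,\iota')$ in three cases:
\begin{itemize}
\item $\iota=\iota'=1$, $d'\neq\#$ and $d''\in\{\Box,\#\}$;
\item $\iota=1$, $\iota'=0$, $d'=\#$ and $p=2$;
\item $\iota=\iota'=0$.
\end{itemize}
There is also an edge from each $(d,\top,d'',2,0)$ to $2$. The relation
$D$ holds between two tuples if the middle symbol of the second is $\rho$
of the three symbols of the first.

Along a path, the tuples are the overlapping triples of one word. The
first two kinds of edge force its first $n+1$ symbols to be as above, and
$D$ forces the recurrence. So a solution of period $n$ and length $K$
exists iff $K>n$ is a multiple of $3$ and $d_K=\top$. \qed

Fix an instance. We write $a\nxt a'$ if $a=a'$ or $H(a,a')$, and define
two predicates on $\Gamma^{3}$. First, $\w{Copy}(b,a,a')$ holds if
$b\nxt a\nxt a'$. Second, $\w{Step}(a,b,b')$ holds if $b\nxt b'$ and one
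of the following holds:
\begin{itemize}
\item $a\in I$ and $b=1$;
\item $a\notin I$, $\varphi(b)=\varphi(a)$ and $D(b,a)$;
\item $a\notin I$ and $\varphi(b)=\varphi(a)+1$.
\end{itemize}

\begin{proposition}[staircases]\label{stairs}
Let $a_0\cdots a_L$ and $b_0\cdots b_M$ be words over $\Gamma$ with
$a_0=b_0=1$, and let $N$ be the least index with $a_N=2$. Let
$f:[0,M]\to[0,L]$ and $g:[0,N]\to[0,M-1]$ be non-decreasing, with
$f(0)=g(0)=0$ and $N\le f(M)$. Consider the conditions:

\Item{(S1)} $\w{Copy}(b_j,a_i,a_{i'})$ whenever $j<M$ and
$f(j)\le i\le i'\le f(j+1)$.

\Item{(S2)} $\w{Step}(a_i,b_j,b_{j'})$ whenever $i<N$ and
$g(i)\le j\le j'\le g(i+1)$.

\smallskip\noindent
If they hold, then the instance has a solution. Conversely, if $t$ is a
solution of period $n$, then they hold for $a=b=t$, $f(j)=j$ and
$g(i)=\max(0,i-n)$.
\end{proposition}
\Proof For the converse, the window of $j$ is $\{j,j+1\}$. The window of
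$i$ is $\{0\}$ if $i<n$, and $\{i-n,i-n+1\}$ otherwise. Both conditions
then follow from the definitions.

Now assume $(S1)$ and $(S2)$. Every pair $i,i+1$ with $i<f(M)$ lies in a
window of $(S1)$, so $a_i\nxt a_{i+1}$. Removing consecutive repetitions
from $a_0\cdots a_{f(M)}$ therefore gives an $H$-path
$1=t_0,\ldots,t_K=2$, say of period $n$. We have $a_i=t_{\alpha(i)}$,
where $\alpha(i)$ is the number of changes of letter up to $i$, and
$\alpha(N)=K$. In the same way, $(S2)$ gives $b_j\nxt b_{j+1}$ for
$j<g(N)$. For $j\le g(N)$, let $\beta(j)$ be the number of changes in $b$
up to $j$, so that $\varphi(b_j)=\beta(j)\bmod 3$.

\Step{The first staircase.} The pairs $(i,j)$ with $j\le g(N)$ and
$f(j)\le i\le f(j+1)$ form a path from $(0,0)$ in which each move
increments one coordinate. On this path $b_j\nxt a_i$, so
$\alpha(i)-\beta(j)$ is $0$ or $1$ modulo $3$. This difference starts at
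$0$ and changes by at most one at each move, so it is always $0$ or $1$.
A move that changes the letter of $b$ thus brings it to $0$. The two
letters then have the same phase and are related by $\nxt$, so they are
equal. Hence $b_j=t_{\beta(j)}$ for all $j\le g(N)$.

\Step{The second staircase.} The pairs $(i,j)$ with $i<N$ and
$g(i)\le j\le g(i+1)$ form a similar path, on which $\alpha(i)$ takes all
values below $K$. If $n=K$ there is nothing to prove, so let $n<K$. While
$\alpha(i)<n$, $(S2)$ gives $b_j=1$, hence $\beta(j)=0$. So
$\beta(j)-\alpha(i)+n$ is $0$ at the first pair with $\alpha(i)=n$. From
then on it is $0$ or $1$ modulo $3$ by $(S2)$, and hence, as before,
equal to $0$ or $1$. A move that increases $\alpha(i)$ brings it to $0$.
Thus for $n\le k<K$, the first pair with $\alpha(i)=k$ has
$\beta(j)=k-n$. There the phases agree, and $(S2)$ yields
$D(t_{k-n},t_k)$. \qed

\section{Refinement in the absence of a solution}\label{checks}
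The {\em checks} of an instance are the following commands, where $z$
ranges over $x,y$ and $a,a',b,b'$ range over $\Gamma$.
\[
\begin{array}{lll}
(E1) & \ld{z}{\neg\Gamma} \\
(E2) & \ld{y}{\neg 1};\ \ld{z}{1} \\
(E3) & \ld{y}{2};\ \ld{x}{\neg 2} \\
(E4) & z:=0;\ \ld{z}{2} \\
(E5) & \upd{y}{b}{0};\ x\,?^{\circ}a;\ x\,?^{\circ}a';\ \upd{y}{0}{b}
     & \mbox{if } b\neq 2 \mbox{ and not } \w{Copy}(b,a,a') \\
(E6) & \upd{x}{a}{0};\ y\,?^{\circ}b;\ y\,?^{\circ}b';\ \upd{x}{0}{a}
     & \mbox{if } a\neq 2 \mbox{ and not } \w{Step}(a,b,b')
\end{array}
\]
Let $Q_1,\ldots,Q_m$ list the commands $y:=1;\ x:=1;\ E$, where $E$ is a
check, and let $Q=Q_1+\cdots+Q_m$.

The checks $(E5)$ and $(E6)$ look for a violation of $(S1)$ or $(S2)$.
The others catch a context that does not display two histories of the
expected shape. In particular, $(E4)$ finds a place where a chain of
updates is interrupted by a store.

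\begin{proposition}\label{some-check}
Suppose the instance has no solution. Then, for every occurrence of $P_0$
in every execution, some check is insertable.
\end{proposition}
\Proof We assume that no check is insertable and build data that satisfy
the hypotheses of proposition \ref{stairs}. We refer to the three parts of
proposition \ref{invisible} as (1), (2), (3). By $(V2)$ and the order of
the three loads of $P_0$,
\begin{equation}\label{bounds}
R(\src(p_3))(y)\le\src(p_4),\qquad R(\src(p_4))(x)\le\src(p_5),\qquad
\src(p_3)\le\src(p_5)~.
\tag{$*$}
\end{equation}

\Step{The history of $x$.} Let $p_2=x_0<\cdots<x_L=\src(p_5)$ be all the
writes on $x$ in this interval, and let $a_i=\val(x_i)$. If some $x_i$
with $i\ge 1$ were a store, then $(E4)$ would be insertable by (2). So
$x_0\;\rf\;x_1\;\rf\cdots\rf\;x_L$. Consequently all the $x_i$ are safe,
and $B\le R(x_i)$.

\Step{The history of $y$.} Let $y_{\bot}$ be the last store on $y$ with
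$y_{\bot}\le\src(p_4)$, so that $p_1\le y_{\bot}$. The writes from
$y_{\bot}$ to $\src(p_4)$ are linked by $\rf$, and we call them {\em the
chain}. They are safe, and $R$ is non-decreasing along them. By
(\ref{bounds}), $R(w)(x)\le x_L$ for every $w$ in the chain. As $(E4)$ is
not insertable, (2) shows that
\begin{equation}\label{alt}
\mbox{either } y_{\bot}=p_1, \mbox{ or the model is SRA and }
p_2\not\prec y_{\bot}~.
\tag{$**$}
\end{equation}
In both cases $p_2\not\prec y_{\bot}$. Hence $R(y_{\bot})(x)<p_2$, for
otherwise $R(y_{\bot})(x)$ would be some $x_i$, and
$p_2\preceq x_i\prec y_{\bot}$ by $(V1)$.

Let $y_0$ be the last write in the chain with $R(y_0)(x)<p_2$. By (1), we
can insert a load of $y_0$ followed by a load of $x_0$. As $(E2)$ is not
insertable, $\val(y_0)=1$. Let $y_0,y_1,\ldots,y_M$ be the part of the
chain that runs from $y_0$ to the next write of value $2$, and let
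$b_j=\val(y_j)$. By (1) and $(E1)$, all the $a_i$ and $b_j$ belong to
$\Gamma$.

\Step{The map $f$.} Define $f$ by $(B\sqcup R(y_j))(x)=x_{f(j)}$. It is
non-decreasing and $f(0)=0$. For $j\ge 1$ we have $R(y_j)(x)=x_{f(j)}$,
and so
\[
p_2\preceq x_{f(j)}\prec y_j\qquad\mbox{and}\qquad B\le R(y_j)~.
\]
The last inequality follows from $B=R(p_1)\sqcup[p_2]$ in the first case
of (\ref{alt}), and from $(V3)$ in the second. By (1), we can insert a
load of $y_M$ followed by a load of $x_{f(M)}$. As $(E3)$ is not
insertable, $a_{f(M)}=2$. Let $N$ be least with $a_N=2$. Then $N\le f(M)$
and $x_N\le\src(p_3)$.

\Step{The map $g$.} For $i\le N$, put $w_i=R(x_i)(y)$. These writes are
non-decreasing in $i$, with $w_0=p_1$, and $w_i\le\src(p_4)$ by
(\ref{bounds}). Each $w_i$ is safe: in the first case of (\ref{alt}) it
belongs to the chain, and in the second we use $w_i\prec x_i$ and $(V3)$.
Moreover
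\[
w_i\prec x_i\preceq x_{f(M)}\prec y_M~.
\]
So $w_i<y_M$, since otherwise $w_i$ would be in the chain and
$y_M\preceq w_i$.

If $y_0\le w_i$, define $g(i)$ by $w_i=y_{g(i)}$. If $w_i<y_0$, put
$g(i)=0$. In the latter case (1) lets us insert a load of $w_i$ followed
by a load of $y_0$, so $\val(w_i)=1$ because of $(E2)$. Thus
$\val(w_i)=b_{g(i)}$ in both cases. The map $g$ is non-decreasing, with
$g(0)=0$ and $g(N)<M$.

\Step{Condition $(S1)$.} Let $j<M$ and $f(j)\le i\le i'\le f(j+1)$. Apply
(3) with $w=y_j$, $w^{+}=y_{j+1}$, $s_1=x_i$ and $s_2=x_{i'}$. The
hypotheses on $w^{+}$ were established with the map $f$, and
$s_1\preceq s_2\preceq x_{f(j+1)}\prec y_{j+1}$. Since $b_j\neq 2$ and
$(E5)$ is not insertable, $\w{Copy}(b_j,a_i,a_{i'})$ holds.

\Step{Condition $(S2)$.} Let $i<N$. For $g(i)\le j\le g(i+1)$, let
$\sigma(j)=w_i$ if $j=g(i)$, and $\sigma(j)=y_j$ otherwise. Then
$\sigma(j)$ is safe, has value $b_j$, and is non-decreasing in $j$. In the
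first case $\sigma(j)\prec x_i$. In the second $g(i+1)\ge 1$, so
$\sigma(j)\preceq y_{g(i+1)}=w_{i+1}$. In both cases
$w_i\le\sigma(j)\le w_{i+1}$ and $\sigma(j)\prec x_{i+1}$. For
$j\le j'$ in the window, apply (3) with $w=x_i$, $w^{+}=x_{i+1}$,
$s_1=\sigma(j)$ and $s_2=\sigma(j')$. Since $a_i\neq 2$ and $(E6)$ is not
insertable, $\w{Step}(a_i,b_j,b_{j'})$ holds.

\medskip
By proposition \ref{stairs} the instance has a solution, a contradiction.
\qed

\begin{corollary}\label{first-half}
If the instance has no solution, then $P_0\refines Q$.
\end{corollary}
\Proof In an execution of $C[P_0]$, each passage through the hole is an
occurrence of $P_0$. Inserting a check turns it into a graph of some
$Q_k$, and the other occurrences remain occurrences. After finitely many
steps we have an execution of $C[Q]$. \qed

\begin{remark}
The replacement preserves the label of every event of the context and the
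last write on every location. So the corollary also holds if contexts have
registers and arbitrary local computation, and if one observes the final
registers or the final memory.
\end{remark}

\section{Building a discriminating context}\label{contexts}
It remains to show that a solution gives a context in which no check can
succeed. We then remove the non-determinism from $Q$.

\begin{proposition}\label{second-half}
If the instance has a solution, then there are straight-line commands
$X,Y$ on $x,y$ such that $P_0\parallel X\parallel Y$ terminates and
$Q\parallel X\parallel Y$ does not.
\end{proposition}
\Proof Let $t_0,\ldots,t_K$ be a solution of period $n$, and let
$g(i)=\max(0,i-n)$. Define
\[
\begin{array}{ll}
X=X_1;\cdots;X_K;\ \ld{y}{t_{K-n+1}};\cdots;\ld{y}{t_K}, &
X_i=\ld{y}{t_{g(i)}};\ \upd{x}{t_{i-1}}{t_i};\ \ld{y}{t_{g(i)}},\\[1mm]
Y=\ld{x}{t_0};\ Y_1;\cdots;Y_K, &
Y_j=\ld{x}{t_j};\ \upd{y}{t_{j-1}}{t_j};\ \ld{x}{t_j}~.
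\end{array}
\]
We call $x_i$ the update of $X_i$ and $y_j$ the update of $Y_j$. We call
$y_0$ and $x_0$ the two stores with which $P_0$ and every $Q_k$ begin.

\Step{An execution with $P_0$.} On each location $z$, order the writes
$z_0<\cdots<z_K$ after the initial store. A read of $t_k$ in $X$ or $Y$
reads from $z_k$, and the loads of $P_0$ read from $z_K$. Then $(A3)$
holds. List the events as follows: the initial stores, $y_0$, $x_0$, the
first load of $Y$, then $X_1,Y_1,\ldots,X_K,Y_K$, the rest of $X$, and the
loads of $P_0$. Since $g(i)<i$, this list extends $\po$, $\rf$ and $<$,
which gives $(A1)$ and $(A4)$.

For $(A2)$ we give a labelling, writing $(i,j)$ for the view $(x_i,y_j)$.
The initial stores get the least view and $y_0$ gets $[y_0]$. The store
$x_0$ and the first load of $Y$ get $(0,0)$. The three events of $X_i$ get
$(i-1,g(i))$, $(i,g(i))$, $(i,g(i))$. Those of $Y_j$ get $(j,j-1)$,
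$(j,j)$, $(j,j)$. The final load of $t_k$ in $X$ gets $(K,k)$, and the
loads of $P_0$ get $(K,K)$. Since $g(i)<i$, labels are non-decreasing
along $\po$ and $\rf$, hence along $\sw$.

\medskip
Now suppose that there is an execution with some branch of $Q$, whose
check is $E$. We only use $(A1$--$3)$. All accesses are release and
acquire, except possibly the loads in $(E5)$ and $(E6)$.

\Step{The modification order.} On a location $z$, the check may add either
a store $q$ of $0$, or two updates $\ell,u$, where $\ell$ writes $0$ and
$u$ reads $0$. By $(A2)$, these come after $z_0$, and $\ell<u$. The only
write of $0$ from $\ell$ onwards is $\ell$, so $u$ immediately follows
$\ell$. No other update reads $0$. Hence no update immediately follows
the initial store or $q$.

It follows that the order on $z$ consists of the initial store and
$z_0<\cdots<z_K$, possibly with $q$ at the very end, or with $\ell,u$
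immediately after some $z_k$. In the last case $u$ writes $t_k$. We say
that $z_k$, and $u$ in that case, have {\em index} $k$.

\Step{The loads of the context.} The loads of $X$, and likewise those of
$Y$, ask in turn for values $t_{k_1},t_{k_2},\ldots$, where the $k_l$ go
from $0$ to $K$ in steps of $0$ or $1$. Let $k'_l$ be the index of the
write that is actually read. By $(A2)$ the $k'_l$ are non-decreasing. When
$k_l$ increases the value changes, so $k'_l$ increases too. Thus
$k'_l-k_l$ is non-decreasing. It is at least $0$ at the start and at most
$0$ at the end, so $k'_l=k_l$ throughout.

\Step{The loads of the check.} In $Y$, the update $y_j$ lies between two
loads of $x$ of index $j$. By $(A2)$, a load of $x$ in the check therefore
has index at least $j$ if it happens after $y_j$, and at most $j$ if it
happens before $y_j$. The same holds for loads of $y$, with $x_i$ in place
of $y_j$ and the bound $g(i)$. The lower bounds also hold for $j=0$ and
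$i=0$, because $x_0$ and $y_0$ precede the check. We now exclude each form
of $E$.

\Item{(E1)} The load reads some $z_k$, whose value is in $\Gamma$.

\Item{(E2)} The first load reads $y_j$ with $j\ge 1$. So the second has
index at least $1$, and its value is not $1$.

\Item{(E3)} The first load reads $y_K$. So the second has index $K$, and
its value is $2$.

\Item{(E4)} The store $q$ is the last write on $z$, so the load reads $0$.

\Item{(E5)} The update $\ell$ reads some $y_j$, and $j<K$ since $b\neq 2$.
So $y_{j+1}$ reads from $u$. Both loads happen after $y_j$ and before
$y_{j+1}$, so their indices satisfy $j\le i\le i'\le j+1$. By the converse
part of proposition \ref{stairs}, $\w{Copy}(b,a,a')$ holds, contrary to
the side condition.

\Item{(E6)} In the same way $\ell$ reads some $x_i$ with $i<K$, and the
indices of the loads satisfy $g(i)\le j\le j'\le g(i+1)$. So
$\w{Step}(a,b,b')$ holds, contrary to the side condition. \qed

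By corollary \ref{first-half} and proposition \ref{second-half},
$P_0\refines Q$ iff the instance has no solution. With proposition
\ref{halting}, this proves theorem \ref{main}(1). The next proposition
gives part (2).

\begin{proposition}
From an instance one can compute blocks $A,A'$ on four locations such that
$A'\refines A$, and such that $A\refines A'$ iff the instance has no
solution. If there is a solution, the blocks are separated by parallel
composition with three straight-line threads.
\end{proposition}
\Proof Take two more locations $\w{sel}$ and $\w{ok}$. For a straight-line
command $P$, let $\lceil P\rceil$ be the block that tries the instructions
of $P$ in order, stops as soon as a load or a compare-and-swap finds an
unexpected value, and executes $\w{ok}:=1$ if none does. Define
$\w{Sel}()=\s{skip}$ and
\[
\w{Sel}(A_0,A_1,\ldots,A_l)=
(\ld{\w{sel}}{\neg 0};A_0)+(\ld{\w{sel}}{0};\w{Sel}(A_1,\ldots,A_l))~.
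\]
By deleting loads of $0$, the sequence of loads that selects one branch
can be turned into one that selects any earlier branch. Let $F$ be the
block $y:=1;\ x:=1$, and put
\[
A=\w{Sel}(F,\lceil Q_1\rceil,\ldots,\lceil Q_m\rceil,\lceil P_0\rceil),
\qquad
A'=\w{Sel}(F,\lceil Q_1\rceil,\ldots,\lceil Q_m\rceil,F)~.
\]
The blocks differ only in their last branch. A passage through the last
branch of $A'$ is matched by the first branch of $A$, so $A'\refines A$.

Suppose there is no solution, and consider a passage through the last
branch of $A$. If it stops early, we delete its loads of $x$ and $y$ and
obtain a passage through $F$. Otherwise it contains an occurrence of
$P_0$. By proposition \ref{some-check} we can replace this by some $Q_k$,
and we then delete loads of $\w{sel}$ to select $\lceil Q_k\rceil$. Hence
$A\refines A'$.

Suppose there is a solution, and take the context
$[~]\parallel X\parallel Y\parallel(\w{sel}:=1;\ \ld{\w{ok}}{1})$. With
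$A$ it terminates. Indeed, before the execution of proposition
\ref{second-half} we put $m+1$ loads of the initial value of $\w{sel}$,
the store $\w{sel}:=1$ and a load of it, and at the end we put the store
and the load of $\w{ok}$. With $A'$, any execution would contain
$\w{ok}:=1$, hence a complete run of some $Q_k$. Deleting the accesses to
$\w{sel}$ and $\w{ok}$ would give an execution of
$Q\parallel X\parallel Y$, and there is none. \qed

\section{Conclusion}
We have shown that the validity of peephole optimisations, which is
decidable under sequential consistency, is $\Pi^0_1$-complete under RA,
SRA and RC20. An automatic validator for these models must therefore be
incomplete or restrict the blocks it accepts. The proof rests on two
observations. Inputs on a persistent medium are invisible, as in the
synchronous $\pi$-calculus, so a block can inspect its context. And a weak
memory shows the inspector two interleavings where a sequential memory
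shows one. Our argument does not cover blocks without updates,
load-link/store-conditional pairs, or the non-atomic and sequentially
consistent accesses of C/C++.

\begin{thebibliography}{99}
\bibitem{AAAK19} P.~A. Abdulla, J.~Arora, M.~F. Atig, and S.~Krishna.
Verification of programs under the release-acquire semantics.
In {\em Proc. PLDI}, 2019.

\bibitem{Amadio07} R.~M. Amadio. A synchronous $\pi$-calculus.
{\em Information and Computation}, 205(9), 2007.

\bibitem{ACS98} R.~M. Amadio, I.~Castellani, and D.~Sangiorgi.
On bisimulations for the asynchronous $\pi$-calculus.
{\em Theoretical Computer Science}, 195(2), 1998.

\bibitem{Brookes96} S.~Brookes. Full abstraction for a shared-variable
parallel language. {\em Information and Computation}, 127(2), 1996.

\bibitem{CP26} G.~K. Conrado and A.~Pavlogiannis. On the decidability of
verification under release/acquire. arXiv:2604.13683, 2026.

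\bibitem{DBG18} M.~Dodds, M.~Batty, and A.~Gotsman. Compositional
verification of compiler optimisations on relaxed memory.
In {\em Proc. ESOP}, 2018. arXiv:1802.05918.

\bibitem{DKL25} Y.~Dvir, O.~Kammar, and O.~Lahav. A Brookes-style
denotational semantics for release/acquire concurrency.
{\em ACM TOPLAS}, 47(2), 2025.

\bibitem{GMO06} D.~R. Ghica, A.~S. Murawski, and C.-H.~L. Ong.
Syntactic control of concurrency.
{\em Theoretical Computer Science}, 350, 2006.

\bibitem{JPR12} R.~Jagadeesan, G.~Petri, and J.~Riely. Brookes is relaxed,
almost! In {\em Proc. FoSSaCS}, 2012.

\bibitem{KHLVD17} J.~Kang, C.-K. Hur, O.~Lahav, V.~Vafeiadis, and
D.~Dreyer. A promising semantics for relaxed-memory concurrency.
In {\em Proc. POPL}, 2017.

\bibitem{LB22} O.~Lahav and U.~Boker. What's decidable about causally
consistent shared memory? {\em ACM TOPLAS}, 44(2), 2022.

\bibitem{LGV16} O.~Lahav, N.~Giannarakis, and V.~Vafeiadis. Taming
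release-acquire consistency. In {\em Proc. POPL}, 2016.

\bibitem{ML21} R.~Margalit and O.~Lahav. Verifying observational
robustness against a C11-style memory model.
{\em Proc. ACM Program. Lang.}, 5(POPL), 2021.

\bibitem{MS72} A.~R. Meyer and L.~J. Stockmeyer. The equivalence problem
for regular expressions with squaring requires exponential space.
In {\em Proc. Symposium on Switching and Automata Theory}, 1972.

\bibitem{SML24} M.~Svyatlovskiy, S.~Mermelstein, and O.~Lahav.
Compositional semantics for shared-variable concurrency.
{\em Proc. ACM Program. Lang.}, 8(PLDI), 2024.

\bibitem{VBCMZ15} V.~Vafeiadis, T.~Balabonski, S.~Chakraborty,
R.~Morisset, and F.~Zappa~Nardelli. Common compiler optimisations are
invalid in the C11 memory model and what we can do about it.
In {\em Proc. POPL}, 2015.
\end{thebibliography}

\end{document}
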